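\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{clm}[theorem]{Claim}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\SLE}{\mathrm{SLE}}
\newcommand{\capa}{\operatorname{cap}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}

\title[LERW on planar graphs: a short proof]{A short proof of the convergence of loop-erased random walk on planar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Yadin and Yehudayoff proved that if the random walk from one vertex of a planar graph converges to Brownian motion, then its loop-erasure converges to $\SLE_2$. We give a short proof of this theorem in full generality. The main observation is that the Poisson kernel observable is subharmonic across the curve and has mean at most one at every vertex. Doob's upcrossing inequality then makes it equicontinuous away from the tip of the curve. This one estimate shows that every subsequential limit is simple, and also identifies its driving function.
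\end{abstract}

\maketitle

\section{Introduction}

Erasing the loops of a random walk path, in the order in which they are formed, leaves a self-avoiding path. This is Lawler's \emph{loop-erased random walk}, or LERW \cite{Law80}. Schramm \cite{Sch} introduced the Schramm--Loewner evolution to describe its scaling limit in the plane, and Lawler, Schramm and Werner \cite{LSW} proved that on $\Z^2$ the limit is $\SLE_2$.

Yadin and Yehudayoff \cite{YY} showed that the lattice plays no role. On any irreducible planar graph, possibly directed and weighted, convergence of the walk from a single vertex to Brownian motion forces convergence of LERW to $\SLE_2$. For example, by the invariance principle of Berger and Biskup \cite{BB}, their theorem applies to the supercritical percolation cluster of $\Z^2$.

Most of \cite{YY} is devoted to two tasks: approximating the discrete Poisson kernel uniformly over all domains and boundary edges, and proving tightness by means of quasi-loop estimates. We prove the theorem without carrying out either task. The argument uses only textbook facts from probability and complex analysis, and does not use the result for $\Z^2$.

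\subsection{Definitions and notation}\label{sec:def}

Write $D(z,r)$ for the open disc of radius $r$ about $z$, and $\U=D(0,1)$.

\subsubsection*{Planar-irreducible graphs}
Let $V\subset\C$ contain $0$ and have finitely many points in each bounded set. Let $E\colon V\times V\to[0,\infty)$ satisfy $0<\sum_w E(v,w)<\infty$ for all $v$. A pair with $E(v,w)>0$ is a directed \emph{edge}, drawn as a straight segment. The random walk $S$ steps from $v$ to $w$ with probability proportional to $E(v,w)$, and $\Pb_v$ is its law when started at $v$. As in \cite{YY}, the graph is \emph{planar-irreducible} if the walk is irreducible and any two edges that meet have a common endpoint.

We assume that some vertex lies outside $\U$, and we stop the walk at the first time $\tau$ at which it is outside $\U$. This time is a.s.\ finite. A function $u$ on $V$ is \emph{subharmonic} at $v\in\U$ if $u(v)\le\E_v u(S(1))$, and \emph{harmonic} there if equality holds.

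\subsubsection*{Loop erasure}
The loop-erasure $y$ of a sequence $x(0),\dots,x(N)$ is given by $y(0)=x(0)$ and $y(j+1)=x(T_j+1)$, where $T_j$ is the last time at which $x$ visits $y(j)$. It ends when $T_j=N$. We always erase loops from the reversed walk $S(\tau),\dots,S(0)$.

\subsubsection*{Weak convergence}
Curves are continuous maps $[0,1]\to\C$. Their distance is
\[
\varrho(\alpha,\beta)=\inf_\phi\,\sup_t|\alpha(t)-\beta(\phi(t))|,
\]
where $\phi$ ranges over increasing homeomorphisms of $[0,1]$. Identifying curves at distance zero gives a complete separable metric space \cite{AB}, and all convergence of curves refers to it. If $\alpha_n\to\alpha$, then for any parametrization of $\alpha$ the $\alpha_n$ can be parametrized so as to converge uniformly. A sequence of vertices is viewed as a curve by linear interpolation, an edge that leaves $\U$ being cut at $\p\U$.

\subsubsection*{Complex analysis}
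Let $K$ be a curve in $\overline\U$ that starts on $\p\U$. If $0\notin K$, let $g_K$ map the component of $0$ in $\U\setminus K$ conformally onto $\U$, with $g_K(0)=0$ and $g_K'(0)>0$, and put $\capa K=\log g_K'(0)$. If $0\in K$, put $\capa K=\infty$. An \emph{arc} is a nonconstant simple curve that starts on $\p\U$ and otherwise lies in $\U\setminus\{0\}$. Its last point is its \emph{tip}. We use four classical facts; see \cite{Pom,LawBook}.
\begin{itemize}
\item[(C1)] (Koebe) $K$ does not meet $D(0,e^{-\capa K}/4)$.
\item[(C2)] (Kernel theorem) If $K_n$ converges to an arc $\eta$, then $\capa K_n\to\capa\eta$.
\item[(C3)] (Continuity theorem) For an arc $\eta$, the map $g_\eta^{-1}$ extends continuously to $\overline\U$, and sends exactly one point $W_\eta\in\p\U$ to the tip.
\item[(C4)] (Herglotz) A nonnegative harmonic function on $\U$ that equals $1$ at $0$, and tends to $0$ at every point of $\p\U\setminus\{W\}$, is $w\mapsto(1-|w|^2)/|W-w|^2$.
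\end{itemize}

\subsubsection*{SLE}
Let $\gamma$ be a simple curve that ends at $0$ and meets $\p\U$ only at its starting point. It can be parametrized by $[0,\infty]$ so that $\capa\gamma[0,t]=t$. Loewner's theorem \cite[Chapter 4]{LawBook} states that the \emph{driving function} $W(t)=W_{\gamma[0,t]}$, with $W(0)=\gamma(0)$, is continuous, and that $g_t=g_{\gamma[0,t]}$ solves
\[
\p_t g_t=g_t\,\frac{W(t)+g_t}{W(t)-g_t},\qquad g_0(z)=z.
\]
In particular $W$ determines $\gamma$. Radial $\SLE_2$ started uniformly on $\p\U$ is the curve with $W(t)=W(0)e^{iB_1(2t)}$, where $W(0)$ is uniform and $B_1$ is an independent standard real Brownian motion.

\subsubsection*{Poisson kernel}
A \emph{slit} is a sequence of vertices $\omega=(\omega_0,\dots,\omega_k)$, $k\ge1$, that with positive $\Pb_0$-probability is an initial segment of the loop-erasure of the reversed walk. Thus $\omega_0\notin\U$, and each $(\omega_{j+1},\omega_j)$ is an edge. We call $\omega_k$ the \emph{tip}. Let $T_\omega$ be the first time at which the walk is at a vertex of $\omega$ or outside $\U$, and set
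\[
H_\omega(v)=\Pb_v[S(T_\omega)=\omega_k],\qquad u_\omega(v)=\frac{H_\omega(v)}{H_\omega(0)}.
\]
(The denominator is positive by \eqref{eq:factor} below.) The function $u_\omega$ is nonnegative. It vanishes outside $\U$ and at $\omega_0,\dots,\omega_{k-1}$, and it is harmonic at the vertices in $\U\setminus\omega$. Hence \emph{$u_\omega$ is subharmonic at every vertex in $\U$ except the tip}. Its continuous counterpart, for an arc $\eta$, is
\[
\lambda_\eta(z)=\frac{1-|g_\eta(z)|^2}{|W_\eta-g_\eta(z)|^2}=\operatorname{Re}\frac{W_\eta+g_\eta(z)}{W_\eta-g_\eta(z)}.
\]

A \emph{test disc} is a closed disc $\Delta\subset\U\setminus\{0\}$ with rational center and positive rational radius. Let $\Theta_\Delta$ be the first time at which the walk is in $\Delta$ or outside $\U$. For $u\ge0$, put
\[
\|u\|_\Delta=\E_0\,u(S(\Theta_\Delta)).
\]

\subsection{Main results}

Let $G_n$ be planar-irreducible graphs. Let $S_n$ be the walk on $G_n$ started at $0$ and stopped on leaving $\U$, and let $\gamma_n$ be the loop-erasure of its reversal. Let $B$ be planar Brownian motion started at $0$ and stopped on leaving $\U$; its exit time is also denoted by $\tau$.

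\begin{theorem}\label{thm:main}
If $S_n$ converges weakly to $B$, then $\gamma_n$ converges weakly to radial $\SLE_2$ in $\U$, started uniformly on $\p\U$.
\end{theorem}

Theorem 1.1 of \cite{YY} is the case $G_n=\delta_nG$ with $\delta_n\to0$. From now on we assume that $S_n$ converges weakly to $B$. This hypothesis passes to subsequences, so every statement below may be applied along a subsequence. Theorem~\ref{thm:main} is proved in Section~\ref{sec:lerw}, with the help of the following lemma, which is proved in Section~\ref{sec:poisson}.

\begin{lem}\label{lem:poisson}
Let $\omega^n$ be deterministic slits in $G_n$ that converge to an arc $\eta$, and write $u_n=u_{\omega^n}$. Assume that $\sup_n\|u_n\|_\Delta<\infty$ for every test disc $\Delta$. Then $u_n(v_n)\to\lambda_\eta(z)$ whenever $v_n$ are vertices of $G_n$ converging to $z\in\U\setminus\eta$.
\end{lem}

This is weaker than the uniform approximation in \cite[Lemma 1.2]{YY}, which we neither use nor reprove. The gain is that the assumption on $\|u_n\|_\Delta$ comes for free when the slits are drawn by LERW itself. Indeed, $u_\omega(v)$ is the likelihood ratio of $\omega$ for the walks from $v$ and from $0$, so its mean is at most $1$.

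The proof of the theorem has four steps. First, erasing loops does not increase the oscillation of a path, so $\gamma_n$ is tight because $S_n$ is. Second, Brownian motion surrounds a given point at infinitely many scales in expectation, while the submartingale $u_n(S_n)$ has a bounded expected number of upcrossings. By planarity, $u_n$ is therefore equicontinuous away from the tip. This yields Lemma~\ref{lem:poisson}. Third, $u_n$ vanishes on the past of the curve and is unlikely to be small on its future. By equicontinuity the past and the future stay apart, so the limit is simple. Fourth, in the limit $e^tW(t)$ is a constant multiple of the conditional expectation, given $\gamma[0,t]$, of a point on the Brownian path. It is thus a martingale, and this characterizes $\SLE_2$.

Several ingredients come from earlier work. The observable $u_\omega$ and the decomposition in Lemma~\ref{lem:obs} are from \cite{LSW} and \cite[Section 6.1]{YY}, and the identification of a limit of discrete Poisson kernels by its boundary values goes back to \cite{LSW}. Making the walk encircle a point, so that it must hit a path supplied by the maximum principle, is the central device of \cite{YY}. Our use of upcrossings is a martingale analogue of the energy arguments for equicontinuity on reversible networks, as in \cite{Sko,GJN}. Reading off the driving function of a subsequential limit from an expansion of the observable is standard; see \cite{KS,CW}. Proposition~\ref{prop:cond} is related to Zhan's coupling \cite{Zhan}, in which Brownian motion hits each initial segment of $\SLE_2$ at its tip.

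The closest later treatments of planar graphs that we know are the chordal theorems of Suzuki \cite{Suz} and Uchiyama \cite{Uch}, which build on the estimates of \cite{YY}. A different approach identifies limits of LERW by adding Brownian loops to them. It is due to Cai \cite{Cai}, and gives universality for reversible networks in three dimensions \cite{CCLS}. It requires convergence of loop measures and hittability estimates, neither of which appears here.

\section{Preliminaries}

By Skorokhod's representation theorem, we realize the walks and $B$ on one probability space so that $S_n\to B$ a.s. (The theorem couples curves. Since a graph has countably many finite paths, the vertex sequences can then be sampled given the curves.)

\subsection{Compactness}

\begin{lem}\label{lem:tight}
The laws of the pairs $(S_n,\gamma_n)$ are tight. If $(B,\gamma)$ is a subsequential limit, then a.s.\ $\gamma$ has a parametrization with $\gamma(0)=B(\tau)$, $\gamma(1)=0$ and $\gamma(t)\in\U\setminus\{0\}$ for $0<t<1$.
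\end{lem}

\begin{proof}
Let $x(0),\dots,x(N)$ be a reversed walk path, interpolated on $[0,N]$. Let $y$ and $T_j$ be as in the definition of loop-erasure, and put $T_{-1}=-1$. Then $x$ equals $y(j)$ at both ends of $I_j=[T_{j-1}+1,T_j]$. Define $\tilde x$ to be $y(j)$ on $I_j$, and to agree with $x$ elsewhere. This is a parametrization of the curve $y$, and for $s\le t$,
\begin{equation}\label{eq:osc}
|\tilde x(s)-\tilde x(t)|\le\diam x[s,t],\qquad \tilde x(t)\in x[0,t]\cap x[t,N].
\end{equation}
For the inequality, we may assume that $s$ and $t$ are not in the same $I_j$. Move $s$ to the right end of its interval $I_j$, if it has one, and $t$ to the left end of its interval. This does not change the values of $\tilde x$, and at the new times $\tilde x=x$. Both statements in \eqref{eq:osc} survive a common reparametrization of $x$ and $\tilde x$.

Suppose that a sequence $x_m$ of reversed paths converges, and parametrize it on $[0,1]$ so that it converges uniformly. By \eqref{eq:osc} the $\tilde x_m$ are equicontinuous, so they have a uniformly convergent subsequence. Thus the loop-erasures of the paths in a compact set of curves form a relatively compact set. Since $S_n$ is tight, so is $(S_n,\gamma_n)$.

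Now couple so that $(S_n,\gamma_n)\to(B,\gamma)$ a.s.\ along the subsequence, and apply the same argument with limit $x(t)=B((1-t)\tau)$. We obtain a parametrization of $\gamma$ with $\gamma(t)\in x[0,t]\cap x[t,1]$ for all $t$. Almost surely $x$ is on $\p\U$ only at time $0$, and at the origin only at time $1$. The lemma follows.
\end{proof}

\subsection{Encircling a point}

Fix a polygonal curve $\ell$ in the annulus $\{1<|w|<2\}$ that goes once around the origin and then crosses itself transversally. Fix $\eps_0>0$ so small that every curve within $\varrho$-distance $\eps_0$ of $\ell$ lies in this annulus and separates its two boundary circles. A curve \emph{encircles $z$ at scale $r$} if one of its subcurves is at distance less than $\eps_0r$ from $z+r\ell$. This is an open condition.

\begin{lem}\label{lem:BM}
Let $O\subset\U$ be a domain containing $0$ and the disc $D(z,R)$. For $j\ge1$, let $r_j=4^{-j}R$, and let $E_j$ be the event that $B$ encircles $z$ at scale $r_j$ before leaving $O$. There is $c>0$ such that $\Pb[E_j]\ge c/j$ for all $j$.
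\end{lem}

\begin{proof}
With positive probability $B$ reaches $\overline{D(z,R/2)}$ before leaving $O$. From there, it hits $\overline{D(z,r_j)}$ before leaving $D(z,R)$ with probability at least $\log2/\log4^j=1/(2j)$. From there, it encircles $z$ at scale $r_j$ before leaving $D(z,3r_j)$ with probability bounded below. This last bound holds by scaling, and because Brownian motion follows a given curve to a given accuracy with positive probability.
\end{proof}

\begin{lem}\label{lem:short}
For every compact $K\subset\U$, the supremum of the lengths of the edges of $G_n$ that meet $K$ tends to $0$. Every point of $\U$ is a limit of vertices $v_n$ of $G_n$.
\end{lem}

\begin{proof}
Suppose that, along a subsequence, there are edges $e_n$ that meet $K$ and have lengths bounded below. Passing to a further subsequence, we find a disc $D(z,R)\subset\U$ such that $\dist(z,e_n)\to0$ and both endpoints of $e_n$ lie outside $D(z,R)$. Consider the event $E_1$ of Lemma~\ref{lem:BM}, with $O=\U$. On this event, for large $n$, the curve $S_n$ encircles $z$ at scale $R/4$, so one of its edges meets $e_n$ inside $D(z,R/2)$. By planarity, that edge shares an endpoint with $e_n$. Hence $S_n$ has a straight subcurve of length at least $R/2$, and so does its limit $B$. This has probability zero, while $\Pb[E_1]>0$.

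The second assertion follows from the first, since $B$ visits every disc in $\U$ with positive probability.
\end{proof}

Brownian motion a.s.\ crosses a circle immediately after hitting it. Together with Lemma~\ref{lem:short}, this shows that the positions of $S_n$ at successive crossings of fixed circles in $\U$ converge a.s.\ to those of $B$, as do the indicators that these crossings occur.

\section{Planarity and continuity}

The next proposition is the only estimate in the paper. Note that the point $z$ may lie on the limit of the slits.

\begin{prop}\label{prop:cont}
Let $\Delta$ be a test disc, let $\omega^n$ be deterministic slits in $G_n$ with tips in $\Delta$, and write $u_n=u_{\omega^n}$. Assume that $\sup_n\|u_n\|_\Delta<\infty$. If vertices $v_n$ and $w_n$ converge to the same point $z\in\U\setminus\Delta$, then $u_n(v_n)-u_n(w_n)\to0$.
\end{prop}

We need the following form of the maximum principle.

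\begin{clm}\label{clm:max}
Let $u$ be a bounded function that is subharmonic on a set $A$ of vertices in $\U$. From every vertex $v$ there is a path to a vertex outside $A$ along which $u\ge u(v)$.
\end{clm}

\begin{proof}
Let $C$ be the set of vertices that can be reached from $v$ by a path along which $u\ge u(v)$. Suppose that $C\subset A$. Then $C$ is finite; let $w$ maximize $u$ on $C$. A step from $w$ leads either into $C$ or to a vertex where $u<u(v)$, so it cannot increase $u$. By subharmonicity it cannot decrease $u$ either, so it leads to another maximizer in $C$. The walk from $w$ therefore never leaves $\U$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cont}]
Put $a_n=u_n(w_n)$ and $b_n=u_n(v_n)$. If the proposition fails, we may assume that $b_n-a_n\ge\eps>0$ for all $n$. Choose $R$ with $\overline{D(z,R)}\subset\U\setminus\Delta$.

The function $u_n$ is subharmonic at the vertices in $\U\setminus\Delta$. By Claim~\ref{clm:max}, there is a path $\pi_n^+$ from $v_n$ to the complement of $D(z,R)$ along which $u_n\ge b_n$. There is also a path $\pi_n^-$ from $w_n$ to the complement of $D(z,R)$ along which $u_n\le a_n$. To find it, apply the claim to $-u_n$ on the vertices in $\U\setminus(\Delta\cup\omega^n)$. If the resulting path ends at a vertex of $\omega^n$ outside $\Delta$, continue along $\omega^n$ back to $\omega^n_0$; on this part $u_n=0$.

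The process $X_m=u_n(S_n(m\wedge\Theta_\Delta))$ is a bounded nonnegative submartingale. Let $N_n$ be its number of upcrossings of $[a_n,b_n]$. Doob's upcrossing inequality gives
\begin{equation}\label{eq:doob}
\E N_n\le\frac{\E(X_\infty-a_n)^+}{b_n-a_n}\le\frac{\|u_n\|_\Delta}{\eps}.
\end{equation}

Let $r_j$ and $E_j$ be as in Lemma~\ref{lem:BM}, with $O=\U\setminus\Delta$. Fix $J$, and let $L_J$ be the number of $j\le J$ for which $E_j$ occurs. Almost surely, for large $n$, the walk $S_n$ encircles $z$ at each of these $L_J$ scales before time $\Theta_\Delta$. The encircling subcurves lie in the annuli $\{r_j<|w-z|<2r_j\}$, which are at positive distance from each other. By Lemma~\ref{lem:short}, for large $n$ they remain disjoint in time when extended to whole steps of the walk.

Once $v_n,w_n\in D(z,r_J)$, each of these subcurves meets both $\pi_n^+$ and $\pi_n^-$. By planarity, its extension contains a vertex of each of the two paths. So during each extension, $X$ takes a value at most $a_n$ and a value at least $b_n$. Two successive extensions produce an upcrossing, and therefore $\liminf_nN_n\ge(L_J-1)/2$ a.s. By Fatou's lemma, Lemma~\ref{lem:BM} and \eqref{eq:doob},
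\[
\sum_{j\le J}\frac cj\le\E L_J\le1+\frac2\eps\sup_n\|u_n\|_\Delta .
\]
This is false for large $J$.
\end{proof}

\section{Convergence of the Poisson kernel}\label{sec:poisson}

\begin{proof}[Proof of Lemma~\ref{lem:poisson}]
Let $x$ be the tip of $\eta$. Given $z\in\U\setminus\{x\}$, choose a test disc that contains $x$ in its interior and does not contain $z$. Proposition~\ref{prop:cont}, applied along subsequences, shows that for every $\eps>0$ the point $z$ has a neighborhood on which $u_n$ oscillates by at most $\eps$ for all large $n$.

The set $\U\setminus\{x\}$ is connected, the vertices become dense in it, and $u_n(0)=1$. Chaining such neighborhoods shows that, on each compact subset of $\U\setminus\{x\}$, the $u_n$ are uniformly bounded for large $n$. By the Arzel\`a--Ascoli argument, every subsequence has a further subsequence along which
\[
u_n(v_n)\to h(z)\qquad\text{whenever } v_n\to z\in\U\setminus\{x\},
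\]
for some continuous $h\colon\U\setminus\{x\}\to[0,\infty)$. It suffices to show that $h=\lambda_\eta$ on $\U\setminus\eta$.

Clearly $h(0)=1$. By Lemma~\ref{lem:short}, each point of $\eta\cap\U$ other than $x$ is a limit of vertices of $\omega^n$ other than the tip. So $h$ vanishes at these points. Set $h=0$ on $\p\U$.

Let $O$ be either a disc whose closure lies in $\U\setminus\eta$, or an annulus $\{r_0<|w|<1\}$ with $|x|<r_0<1$. For large $n$, the function $u_n$ is harmonic in $O$ in the first case and subharmonic in $O$ in the second. Take $z\in O$ and a small $\eps>0$. Let $\alpha$ be the time of the first visit to $D(z,\eps)$, and let $\beta$ be the time of the next exit from $O$. By optional stopping,
\[
\E[u_n(S_n(\alpha));\,\alpha<\tau]\le\E[u_n(S_n(\beta));\,\alpha<\tau],
\]
with equality for the disc. By Lemma~\ref{lem:short}, for large $n$ the points $S_n(\alpha)$ and $S_n(\beta)$ lie either in a fixed compact subset of $\U\setminus\{x\}$ or outside $\U$, where $u_n=0$. Bounded convergence thus gives the same relation with $h$ and $B$ in place of $u_n$ and $S_n$. Divide by $\Pb[\alpha<\tau]$, use the strong Markov property of $B$ at time $\alpha$, and let $\eps\to0$. We obtain
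\[
h(z)\le\int_{\p O}h\,d\mu_z,
\]
with equality for the disc, where $\mu_z$ is harmonic measure in $O$ seen from $z$. The discs show that $h$ is harmonic in $\U\setminus\eta$. The annulus shows that
\[
h(z)\le\frac{\log|z|}{\log r_0}\,\max_{|w|=r_0}h(w),
\]
so $h(z)\to0$ as $|z|\to1$.

Thus $h$ tends to $0$ at every boundary point of $\U\setminus\eta$ except $x$. By (C3), the nonnegative harmonic function $h\circ g_\eta^{-1}$ tends to $0$ at every point of $\p\U\setminus\{W_\eta\}$. By (C4), $h=\lambda_\eta$.
\end{proof}

\section{Convergence of the loop-erasure}\label{sec:lerw}

\subsection{The observable}

In this subsection the graph is fixed, and $\Gamma$ denotes the loop-erasure of the reversed walk. We write $\omega\preceq\Gamma$ if $\omega$ is an initial segment of $\Gamma$.

\begin{lem}\label{lem:obs}
Let $\omega=(\omega_0,\dots,\omega_k)$ be a slit.
\begin{enumerate}
\item For every vertex $v\in\U$, we have $\Pb_v[\omega\preceq\Gamma]=u_\omega(v)\,\Pb_0[\omega\preceq\Gamma]$.
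\item For every stopping time $\sigma$ of the walk and every bounded function $f$,
\[
\E_0\big[f(S(\sigma));\,\sigma\le T_\omega\bigm|\omega\preceq\Gamma\big]=\E_0\big[f(S(\sigma))\,u_\omega(S(\sigma));\,\sigma\le T_\omega\big].
\]
\item If $\omega\preceq\Gamma$, then all the vertices $\Gamma(j)$ with $j\ge k$ belong to $S[0,T_\omega]$.
\end{enumerate}
\end{lem}

\begin{proof}
By the definition of loop-erasure, $\Gamma(0)=S(\tau)$, and $\Gamma(j+1)$ is the vertex from which the walk first enters $\Gamma(j)$. So the first visit times of $\Gamma(0),\Gamma(1),\dots$ decrease. On $\{\omega\preceq\Gamma\}$, the time $T_\omega$ is therefore the first visit to $\omega_k$, and (3) follows.

The same description shows that $\omega\preceq\Gamma$ if and only if two things happen: $S(T_\omega)=\omega_k$, and the walk after time $T_\omega$ exits at $\omega_0$ and first enters $\omega_j$ from $\omega_{j+1}$ for each $j<k$. Let $q$ be the probability that the walk from $\omega_k$ does the latter. By the strong Markov property,
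\begin{equation}\label{eq:factor}
\Pb_v[\omega\preceq\Gamma]=q\,H_\omega(v),
\end{equation}
which gives (1). Likewise, on $\{\sigma\le T_\omega\}$ the conditional probability of $\{\omega\preceq\Gamma\}$ given $S[0,\sigma]$ is $q\,H_\omega(S(\sigma))$. Dividing by $q\,H_\omega(0)$ gives (2).
\end{proof}

A \emph{stopping rule} is a family of slits, none of which is a proper initial segment of another. At most one of them is an initial segment of $\Gamma$. Denote it by $\hat\omega$, and put $\hat u=u_{\hat\omega}$. If there is none, put $\hat u=0$.

\begin{cor}\label{cor:obs}
For every stopping rule, every test disc $\Delta$ and every $a>0$,
\begin{gather}
\E_0\|\hat u\|_\Delta\le1,\label{eq:mean}\\
\Pb_0[\hat\omega\text{ exists, and }\hat u<a\text{ at some vertex of }\Gamma\text{ after the tip of }\hat\omega]\le a.\label{eq:future}
\end{gather}
\end{cor}

\begin{proof}
By Lemma~\ref{lem:obs}(1), $\E_0\hat u(v)=\sum_\omega\Pb_v[\omega\preceq\Gamma]\le1$ for every vertex $v\in\U$, the sum being over the stopping rule. Outside $\U$ we have $\hat u=0$. Since $\|\cdot\|_\Delta$ is an average with respect to a fixed probability measure on the vertices, \eqref{eq:mean} follows.

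For \eqref{eq:future}, condition on $\hat\omega=\omega$, and let $\sigma$ be the first time at which $u_\omega(S(\sigma))<a$. By Lemma~\ref{lem:obs}(3), the event in question forces $\sigma\le T_\omega$. By Lemma~\ref{lem:obs}(2), this has conditional probability $\E_0[u_\omega(S(\sigma));\,\sigma\le T_\omega]\le a$.
\end{proof}

\subsection{The limit is a simple curve}

For the rest of the paper, fix a subsequential limit $(B,\gamma)$ as in Lemma~\ref{lem:tight}. Pass to the subsequence, and couple so that $(S_n,\gamma_n)\to(B,\gamma)$ a.s.

\begin{prop}\label{prop:simple}
Almost surely, $\gamma$ is a simple curve.
\end{prop}

\begin{proof}
For a test disc $\Delta$, stop $\gamma_n$ at its first vertex in $\Delta$, and let $\hat\omega^n$ and $\hat u_n$ be the resulting slit and function. Call $n$ \emph{$(\Delta,A)$-good} if either $\hat\omega^n$ does not exist, or
\[
\|\hat u_n\|_\Delta\le A\quad\text{and}\quad \hat u_n\ge1/A\text{ at all vertices of }\gamma_n\text{ after the tip of }\hat\omega^n.
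\]
By Corollary~\ref{cor:obs}, each $n$ is good with probability at least $1-2/A$. So with at least this probability, infinitely many $n$ are good. Hence a.s., for every test disc $\Delta$ there is $A$ such that infinitely many $n$ are $(\Delta,A)$-good. Fix such an outcome. Parametrize $\gamma$ as in Lemma~\ref{lem:tight}, and $\gamma_n$ so that $\gamma_n\to\gamma$ uniformly.

Suppose that $\gamma$ is not simple. Then there are times $s<t<s'$ with $\gamma(s)=\gamma(s')\ne\gamma(t)$. Of the two points $\gamma(s)$ and $\gamma(t)$, let $z$ be the one that $\gamma$ visits first, and let $y$ be the other. Let $a<b$ be the times of the first visits to $z$ and to $y$. Whichever point is $z$, it is visited again at some time $c>b$. Note that $z\in\U$, that $y\in\U\setminus\{0\}$, and that $y\notin\gamma[0,a]$.

Choose a test disc $\Delta$ that contains $y$ in its interior and is disjoint from $\gamma[0,a]$. Let $v_n$ be the last vertex that $\gamma_n$ passes by time $a$, and let $w_n$ be the first vertex that it passes from time $c$ on. By Lemma~\ref{lem:short}, both converge to $z$, and for large $n$ the first vertex of $\gamma_n$ in $\Delta$ comes strictly between them. Along the $(\Delta,A)$-good values of $n$ we therefore have
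\[
\|\hat u_n\|_\Delta\le A,\qquad\hat u_n(v_n)=0,\qquad\hat u_n(w_n)\ge1/A.
\]
Since $z\in\U\setminus\Delta$, this contradicts Proposition~\ref{prop:cont}.
\end{proof}

\subsection{The driving process}

By Lemma~\ref{lem:tight} and Proposition~\ref{prop:simple}, we may parametrize $\gamma$ by capacity. Let $W$ be its driving function, and let $\mathcal F_t$ be the $\sigma$-algebra generated by the curve $\gamma[0,t]$. These $\sigma$-algebras increase with $t$, and $W$ is adapted to them.

\begin{prop}\label{prop:cond}
Let $t>0$ and $0<r<e^{-t}/4$, and let $\sigma$ be the exit time from $D(0,r)$. Then
\[
\E[B(\sigma)\mid\mathcal F_t]=r^2e^tW(t).
\]
\end{prop}

\begin{proof}
Stop $\gamma_n$ at the first vertex at which its capacity is at least $t$, and let $\hat\omega^n$ and $\hat u_n$ be the resulting slit and function. Parametrize $\gamma_n$ so that it converges uniformly to $\gamma$. By (C2), $\capa\gamma_n[0,s]\to s$ for each $s\in(0,\infty)$. Since capacity is monotone and edges are short, $\hat\omega^n$ converges a.s.\ to the arc $\eta=\gamma[0,t]$.

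By (C1), the slit $\hat\omega^n$ without its last edge avoids $D(0,e^{-t}/4)$. By Lemma~\ref{lem:short}, for all $n$ beyond a deterministic value, the whole slit avoids $\overline{D(0,r)}$ and $|S_n(\sigma)|\le1$. In particular $\sigma\le T_{\hat\omega^n}$, and Lemma~\ref{lem:obs}(2) gives
\begin{equation}\label{eq:mn}
m_n:=\E[S_n(\sigma)\mid\hat\omega^n]=\sum_v\Pb[S_n(\sigma)=v]\;v\,\hat u_n(v).
\end{equation}

Enumerate the test discs as $\Delta_1,\Delta_2,\dots$, and put $\Lambda_n=\sum_j2^{-j}\|\hat u_n\|_{\Delta_j}$. By \eqref{eq:mean}, $\Pb[\Lambda_n>A]\le1/A$. For almost every outcome, Lemma~\ref{lem:poisson} applies along any subsequence on which $\Lambda_n\le A$. The law of $S_n(\sigma)$ converges to the uniform law on the circle of radius $r$. So along such a subsequence, \eqref{eq:mn} converges to
\[
m=\frac1{2\pi}\int_0^{2\pi}re^{i\phi}\,\lambda_\eta(re^{i\phi})\,d\phi .
\]
In other words, $(m_n-m)\mathbf 1_{\{\Lambda_n\le A\}}\to0$ a.s. As $A$ is arbitrary, $m_n\to m$ in probability.

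Since $g_\eta(z)=e^tz+O(z^2)$, the function $\lambda_\eta$ is the real part of a power series
\[
1+2e^t\,\overline{W(t)}\,z+c_2z^2+\cdots
\]
that converges in $D(0,e^{-t}/4)$. Only the linear term contributes to the integral, and $m=r^2e^tW(t)$.

Finally, let $F$ be a bounded continuous function on curves. By \eqref{eq:mn}, $\E[S_n(\sigma)F(\hat\omega^n)]=\E[m_nF(\hat\omega^n)]$. Since $|m_n|\le1$ for large $n$, bounded convergence gives $\E[B(\sigma)F(\eta)]=\E[mF(\eta)]$. This proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $Z_t=e^tW(t)$. For $0<s<t$, apply Proposition~\ref{prop:cond} at both times with the same $r<e^{-t}/4$. This gives $\E[Z_t\mid\mathcal F_s]=Z_s$. Letting $s\to0$ extends the identity to $s=0$. Thus $Z$ is a continuous complex martingale that never vanishes.

Write $W(t)=W(0)e^{i\theta(t)}$, with $\theta$ continuous and $\theta(0)=0$. By It\^o's formula \cite[Chapter IV]{RY}, $\theta$ is a semimartingale and
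\[
\int_0^t\frac{dZ_s}{Z_s}=\Big(t-\frac12\langle\theta\rangle_t\Big)+i\,\theta(t).
\]
The left side is a continuous local martingale. Its real part has finite variation, so it vanishes. Hence $\theta$ is a continuous local martingale with $\langle\theta\rangle_t=2t$. By L\'evy's characterization \cite[Chapter IV]{RY}, $\theta(t)=B_1(2t)$ for a standard Brownian motion $B_1$ independent of $\mathcal F_0$. Moreover, $W(0)=\gamma(0)=B(\tau)$ is uniform on $\p\U$.

So $\gamma$ is radial $\SLE_2$ started uniformly on $\p\U$. The sequence $\gamma_n$ is tight by Lemma~\ref{lem:tight}, and all its subsequential limits have this law. The theorem follows.
\end{proof}

\end{document}
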